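\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fm}{\ensuremath{\mathsf{F}_\wedge}}
\newcommand{\Fi}{\ensuremath{\mathsf{F}_i^+}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\fix}{\mathsf{fix}\,}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rel}[1]{\mathrel{\llbracket #1\rrbracket}}
\newcommand{\R}{\mathrel{R}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\tr}{\leadsto}
\newcommand{\cmp}{\rhd^{*}}
\newcommand{\rn}[1]{\textsf{#1}}
\newcommand{\mrg}{\mathbin{,\!,}}

\title{Coherence for Intersection Types with Impredicative Polymorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

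\begin{document}
\maketitle

\begin{abstract}
Intersection types can be compiled by reading them as products and turning each use of subtyping into a coercion. The result depends on a typing derivation, and the translation is coherent if this dependence cannot be observed. Coherence has remained open for two calculi with impredicative polymorphism. Pierce conjectured it in 1991 for System \Fm, which has bounded quantification. For System \Fi, which has a merge operator, the proof of Bi, Xie, Oliveira and Schrijvers covers only predicative instantiation.

We prove coherence for both, using a logical relation defined by induction on the types of just one of the two derivations being compared. For System \Fm\ we also determine when coherence holds as an equation. Two translations of a term are equal in every parametric model if no intersection occurs negatively in its type, and $\beta\eta$-equal if no quantifier does either. Neither restriction can be dropped. Both calculi remain coherent under call-by-name recursion, whereas System \Fi\ is incoherent under call-by-value recursion.
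\end{abstract}

\section{Introduction}

A term of intersection type $A\wedge B$ may be used both as an $A$ and as a $B$. If the two types have different representations, it is natural to implement the term as a pair, and each appeal to subtyping as a function which rearranges such pairs. This assigns programs to typing \emph{derivations}, of which one term may have many. To obtain a semantics of terms, one must prove \emph{coherence}: that all of these programs behave alike.

Coherence is known for bounded quantification without intersections \cite{BCGS,CG}, and for intersections without polymorphism \cite{Rey91}. Pierce combined the two features in System \Fm, translated it into System F with tuples, and left coherence as a conjecture \cite{Pierce}. Reynolds' proof for intersections relies on least upper bounds of types, which System \Fm\ lacks. The question arose again for calculi with a merge operator \cite{Dunfield}, where the behaviour of a program really does depend on its types. Bi, Oliveira and Schrijvers \cite{BOS} proved coherence of a monomorphic calculus of disjoint merges using a \emph{heterogeneous} logical relation, which is indexed by a pair of types, one from each derivation. Relations of this kind were introduced for coherence proofs by Biernacki and Polesiuk \cite{BP}. The extension to the polymorphic System \Fi\ \cite{BXOS} is well-founded only if type arguments contain no quantifiers. Fan et al.\ \cite{Fan} observe that the language built on \Fi\ needs both impredicativity and recursion, and record that it is not known whether the proof extends to the former. They obtain both features by replacing the translation with a direct operational semantics, which leaves the coherence of the translation undecided.

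The difficulty is that a type variable in one derivation may face an arbitrary type in the other. Interpreting the variable by a relation between two fixed types is then not enough, while substituting types for variables destroys the induction. We treat the two derivations differently. The types of the first are interpreted by induction, using Girard's method of candidates \cite{GLT}. The second supplies a collection of typed values, which play the part of the untyped terms in a realizability model, or in Reynolds' later proof of coherence for subtyping \cite{Rey00}. A candidate relates the elements of one type to values of \emph{all} types, and is closed under the coercions of the second derivation.

For System \Fm, this shows that all derivations of a program compute the same result (Theorem~\ref{thm:prog}). Read as $\beta\eta$-equality at every type, Pierce's conjecture is false for an elementary reason (Proposition~\ref{prop:neg}), so we also ask which equations do hold. We show that translations are equal in all parametric models if intersections occur only positively in their type (Theorem~\ref{thm:par}), and $\beta\eta$-equal if the same is true of quantifiers (Theorem~\ref{thm:be}). These conditions concern only the type being derived: the derivations themselves are unrestricted. We then adapt the relation to prove coherence of System \Fi\ with impredicative instantiation (Theorem~\ref{thm:fi}), and extend both results to call-by-name recursion (Theorem~\ref{thm:rec}).

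\section{Background: Coercions for Intersection Types}

Our target calculus is System F with integer literals, a unit type and products:
\[ \sigma,\tau ::= \Int \mid 1 \mid X \mid \sigma\to\tau \mid \sigma\times\tau \mid \forall X.\sigma \]
We count $\pi_i\pr{t_1,t_2}=t_i$ among the $\beta$-laws, and surjective pairing and $t=\pr{}$ (at type $1$) among the $\eta$-laws. Two terms are $\beta\eta$-equal exactly when they have the same $\eta$-long $\beta$-normal form \cite{DK}. We write $g\circ f$ for $\lambda z.g(f\,z)$, and omit the types of bound variables in target terms.

We present System \Fm\ \cite{Pierce} with binary and nullary intersections in place of finite ones, and with a base type at which to observe programs:
\begin{align*}
A,B &::= \Int \mid \top \mid X \mid A\to B \mid A\wedge B \mid \forall(X\le A).B\\
e &::= n \mid x \mid \lambda(x{:}A).e \mid e\,e \mid \Lambda(X\le A).e \mid e[A] \mid \mathsf{for}\ X\ \mathsf{in}\ A_1,\dots,A_m.\,e
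\end{align*}
The last construct allows its body to be typed with any of the listed types in place of $X$. Contexts $\Theta$ are sequences of assumptions $x:A$ and $X\le A$, and all judgments are assumed well-scoped. The translation $A^\circ$ of a type preserves $\Int$, variables and arrows, and satisfies
\[ \top^\circ=1,\qquad (A\wedge B)^\circ=A^\circ\times B^\circ,\qquad (\forall(X\le A).B)^\circ=\forall X.(X\to A^\circ)\to B^\circ. \]
An assumption $X\le A$ becomes a type variable $X$ together with a term variable $k_X:X\to A^\circ$. Table~\ref{tab:sub} defines subtyping judgments $\Theta\vdash A\le B\tr c$, with a \emph{coercion} $c:A^\circ\to B^\circ$. Table~\ref{tab:typ} defines typing judgments $\Theta\vdash e:A\tr t$, with a \emph{translation} $t:A^\circ$. The tables show only additions to the context.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
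 & Premises & Conclusion & Coercion\\\hline
\rn{Refl} & & $A\le A$ & $\lambda z.z$\\
\rn{Trans} & $A\le B\tr c_1,\ \ B\le C\tr c_2$ & $A\le C$ & $c_2\circ c_1$\\
\rn{Top} & & $A\le\top$ & $\lambda z.\pr{}$\\
\rn{Proj} & & $A_1\wedge A_2\le A_i$ & $\lambda z.\pi_i z$\\
\rn{Pair} & $A\le B_1\tr c_1,\ \ A\le B_2\tr c_2$ & $A\le B_1\wedge B_2$ & $\lambda z.\pr{c_1z,c_2z}$\\
\rn{Arr} & $A'\le A\tr c_1,\ \ B\le B'\tr c_2$ & $A\to B\le A'\to B'$ & $\lambda f.\lambda z.c_2(f(c_1z))$\\
\rn{Dist}$_\to$ & & $(A\to B_1)\wedge(A\to B_2)\le A\to(B_1\wedge B_2)$ & $\lambda p.\lambda z.\pr{\pi_1p\,z,\pi_2p\,z}$\\
\rn{Top}$_\to$ & & $\top\le A\to\top$ & $\lambda p.\lambda z.\pr{}$\\\hline
\rn{Bound} & $X\le A$ in $\Theta$ & $X\le A$ & $k_X$\\
\rn{All} & $A'\le A\tr c_1$, & $\forall(X\le A).B\le\forall(X\le A').B'$ & $\lambda f.\Lambda X.\lambda k_X.$\\
 & $X\le A'\vdash B\le B'\tr c_2$ & & $\quad c_2(f\,X\,(c_1\circ k_X))$\\
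\rn{Dist}$_\forall$ & & $(\forall(X\le A).B_1)\wedge(\forall(X\le A).B_2)$ & $\lambda p.\Lambda X.\lambda k.$\\
 & & $\quad\le\forall(X\le A).(B_1\wedge B_2)$ & $\quad\pr{\pi_1p\,X\,k,\pi_2p\,X\,k}$\\
\rn{Top}$_\forall$ & & $\top\le\forall(X\le A).\top$ & $\lambda p.\Lambda X.\lambda k.\pr{}$
\end{tabular}
\caption{Subtyping Rules for System \Fm}\label{tab:sub}
\end{table}

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
 & Premises & Conclusion & Translation\\\hline
\rn{Lit} & & $n:\Int$ & $n$\\
\rn{Var} & $x:A$ in $\Theta$ & $x:A$ & $x$\\
\rn{Abs} & $x:A\vdash e:B\tr t$ & $\lambda(x{:}A).e:A\to B$ & $\lambda x.t$\\
\rn{App} & $e_1:A\to B\tr t_1,\ \ e_2:A\tr t_2$ & $e_1\,e_2:B$ & $t_1\,t_2$\\
\rn{Sub} & $e:A\tr t,\ \ A\le B\tr c$ & $e:B$ & $c\,t$\\
$\wedge$\rn{I} & $e:A\tr t_1,\ \ e:B\tr t_2$ & $e:A\wedge B$ & $\pr{t_1,t_2}$\\
$\top$\rn{I} & & $e:\top$ & $\pr{}$\\\hline
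\rn{TAbs} & $X\le A\vdash e:B\tr t$ & $\Lambda(X\le A).e:\forall(X\le A).B$ & $\Lambda X.\lambda k_X.t$\\
\rn{TApp} & $e:\forall(X\le A).B\tr t,\ \ C\le A\tr c$ & $e[C]:B[C/X]$ & $t\,C^\circ\,c$\\
\rn{For} & $e[A_i/X]:B\tr t$ & $\mathsf{for}\ X\ \mathsf{in}\ A_1,\dots,A_m.\,e:B$ & $t$
\end{tabular}
\caption{Typing Rules for System \Fm}\label{tab:typ}
\end{table}

An occurrence of a connective in a type is \emph{negative} if it lies within an odd number of function domains and quantifier bounds, and \emph{positive} otherwise. We state our results for closed terms. An open judgment can be closed by \rn{Abs} and \rn{TAbs}, so the types in its context count as negative.

\begin{proposition}\label{prop:neg}
\begin{enumerate}
\item A closed term may have two translations which are distinguished by a target context.
\item A closed term may have two translations which are not $\beta\eta$-equal, at a type containing no intersection.
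\end{enumerate}
\end{proposition}
\begin{proof}
The term $p=\lambda(x{:}\Int\wedge\Int).x$ has type $(\Int\wedge\Int)\to\Int$, with translations $\beta$-equal to $\lambda x.\pi_1x$ and $\lambda x.\pi_2x$. These differ on $\pr{0,1}$. For (2), let $T=\forall(X\le\top).X\to(X\to\Int)\to\Int$. Then $\lambda(f{:}T).f[\Int\wedge\Int]\,0\,p$ has type $T\to\Int$, with translations whose long normal forms are
$\lambda f.f\,(\Int\times\Int)\,(\lambda z.\pr{})\,\pr{0,0}\,(\lambda x.\pi_ix)$ for $i=1,2$.
\end{proof}

\subsection{Models and Parametricity}

\begin{definition}
A \emph{model} consists of a set of type constants, a set of term constants of closed types, and a congruence $=$ containing $\beta$ on the closed terms of the target calculus so extended. For a closed type $\tau$, we write $|\tau|$ for the set of closed terms of type $\tau$ modulo $=$.
\end{definition}

Any Henkin model gives a model in this sense, by naming its types and elements. The \emph{initial} model has no constants, and its congruence is $\beta$-equality. In it, each element of $|\Int|$ is a unique literal.

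Suppose each free variable $X$ of $\sigma$ is assigned a relation $Q_X$ between the elements of two closed types. Reynolds' relation $\sigma[Q]$ \cite{Rey83} is defined by induction on $\sigma$. It is $Q_X$ at $X$, equality at $\Int$ and at type constants, total at $1$, and componentwise at products. Functions are related if they take related arguments to related results. Finally, $(x,y)\in(\forall X.\sigma)[Q]$ if $(x\,\tau,y\,\tau')\in\sigma[Q,X\mapsto P]$ for all closed $\tau,\tau'$ and all $P\subseteq|\tau|\times|\tau'|$. For closed $\sigma$ we write $\sigma[\,]$.

By the abstraction theorem, every closed term of type $\sigma$ without constants is related to itself by $\sigma[\,]$. A model is \emph{parametric} if $\sigma[\,]$ is equality for every closed $\sigma$. The parametric PER model of \cite{BFSS} is an example.

\section{A Heterogeneous Interpretation of Types}\label{sec:rel}

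We fix a model throughout this section. Of two derivations to be compared, we call one \emph{left} and the other \emph{right}.

\subsection{Codes and Candidates}

The type variables of the right derivation will be instantiated syntactically. To let them range over every type of the model, we add some constants to the source types.

\begin{definition}
\emph{Codes} and \emph{atoms} are defined by simultaneous induction. A code is a closed type of System \Fm, in which atoms may occur as constants. An atom is a tuple $a=(n,\tau,S,d)$, where $n\in\mathbb N$ is its \emph{name}, $\tau$ is a closed target type, $S$ is a code, and $d$ is a closed term of type $\tau\to S^\circ$. We set $a^\circ=\tau$, and add the subtyping axiom $a\le S\tr d$.
\end{definition}

Subtyping is stable under substitution. If $\Theta\vdash A\le B\tr c$, and for each $X\le C$ in $\Theta$ we replace $X$ by a code and $k_X$ by a coercion from that code to the corresponding instance of $C$, then the instance of $c$ is a coercion between the instances of $A$ and $B$. To see this, replace each use of \rn{Bound} by the given derivation.

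A \emph{value} is a pair $(y:D)$ of a code $D$ and an element $y\in|D^\circ|$. Let $\rhd$ be the relation on values given by
\[ (y:D_1\wedge D_2)\rhd(\pi_iy:D_i),\qquad\quad (y:a)\rhd(d\,y:S)\quad\text{for }a=(n,\tau,S,d). \]
If $r\cmp s$, we call $s$ a \emph{component} of $r$.

\begin{definition}
A \emph{candidate} on a closed target type $\tau$ is a relation $R$ between $|\tau|$ and the set of values, such that:
\begin{enumerate}
\item[(C1)] $x\R(y:\top)$ always holds, and $x\R(y:D_1\wedge D_2)$ if and only if $x\R(\pi_iy:D_i)$ for $i=1,2$.
\item[(C2)] If $x\R(y:D)$ and $D\le D'\tr c$, then $x\R(c\,y:D')$.
\item[(C3)] For all but finitely many $n$, and every atom $a=(n,\tau',S,d)$, if $x\R(d\,y:S)$ then $x\R(y:a)$.
\end{enumerate}
For candidates $R$ and $R'$ on $\tau$ and $\tau'$, and $k\in|\tau\to\tau'|$, we write $k:R\to R'$ if $u\R r$ implies $k\,u\mathrel{R'}r$.
\end{definition}

The intersection of two candidates on $\tau$ is a candidate, and so is the preimage $\{(u,r)\mid k\,u\mathrel{R'}r\}$ of a candidate $R'$.

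Call a value \emph{prime} if its code is not $\top$ or an intersection. A relation $R$ is \emph{local} if there is a condition $\varphi$ such that $x\R r$ holds exactly when $\varphi(x,s)$ holds for every prime component $s$ of $r$.

\begin{lemma}\label{lem:local}
A local relation satisfies (C1). It satisfies (C2) provided that it does so for derivations ending in \rn{Arr}, \rn{Dist}$_\to$, \rn{Top}$_\to$, \rn{All}, \rn{Dist}$_\forall$ or \rn{Top}$_\forall$.
\end{lemma}
\begin{proof}
A value of code $\top$ has no prime components, and those of $(y:D_1\wedge D_2)$ are those of the two values $(\pi_iy:D_i)$. This gives (C1). For (C2), use induction on the derivation. \rn{Refl} and \rn{Trans} are immediate, and \rn{Top} and \rn{Pair} follow from (C1). For \rn{Proj} and the axiom for an atom, $(c\,y:D')$ is a component of $(y:D)$.
\end{proof}

\subsection{Interpretation of Types}

An \emph{environment} $\eta$ assigns to each of finitely many type variables a closed target type and a candidate on it. We write $A^\circ\eta$ for the resulting instance of $A^\circ$.

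\begin{definition}\label{def:rel}
For a type $A$ without atoms, the relation $\sem A_\eta$ between $|A^\circ\eta|$ and values is defined by induction on $A$. We omit $\eta$ where it is unchanged.
\begin{itemize}
\item $\sem X$ is the candidate assigned to $X$, and $\sem\top$ is total.
\item $x\rel{A\wedge B}r$ if $\pi_1x\rel Ar$ and $\pi_2x\rel Br$.
\item $x\rel\Int r$ if $x=y$ whenever $r\cmp(y:\Int)$.
\item $x\rel{A\to B}r$ if $x\,u\rel B(y\,v:E)$ whenever $r\cmp(y:D\to E)$ and $u\rel A(v:D)$.
\item $x\rel{\forall(X\le A).B}r$ if
\[ x\,\tau\,k\mathrel{\sem B_{\eta[X\mapsto R]}}(y\,F^\circ\,d:E[F/Y]) \]
whenever $r\cmp(y:\forall(Y\le D).E)$, $R$ is a candidate on some $\tau$, $k:R\to\sem A$, and $F$ is a code with $F\le D\tr d$.
\end{itemize}
\end{definition}

In the last clause, the code $E[F/Y]$ may be larger than the quantified code. This is harmless, since the induction never refers to the size of a code.

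\begin{lemma}\label{lem:cand}
$\sem A_\eta$ is a candidate.
\end{lemma}
\begin{proof}
By induction on $A$, for all $\eta$. The cases of variables and $\top$ are immediate, and $\sem{A_1\wedge A_2}$ is the intersection of two preimages of candidates. In the other cases the relation is local. It satisfies (C3), because its condition places no constraint on a value whose code is an atom.

It remains to show that $x\rel A(y:D)$ implies $x\rel A(c\,y:D')$, when $D\le D'\tr c$ ends in one of the six rules of Lemma~\ref{lem:local}. The only component of $(c\,y:D')$ is itself, so we may assume that $D'$ has the same outermost connective as $A$.

Suppose $A=A_1\to A_2$ and $D'=D_1'\to D_2'$. Given $u\rel{A_1}(v:D_1')$, we need $x\,u\rel{A_2}(c\,y\,v:D_2')$.
\begin{itemize}
\item For \rn{Arr}, we have $D=D_1\to D_2$, with $D_1'\le D_1\tr c_1$ and $D_2\le D_2'\tr c_2$. By (C2) for $A_1$, $u\rel{A_1}(c_1v:D_1)$. So $x\,u\rel{A_2}(y(c_1v):D_2)$, and (C2) for $A_2$ concludes.
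\item For \rn{Dist}$_\to$, apply the hypothesis on $x$ to the two components $\pi_1y$ and $\pi_2y$, and use (C1) for $A_2$. For \rn{Top}$_\to$, (C1) for $A_2$ suffices.
\end{itemize}

Suppose $A=\forall(X\le A_1).A_2$ and $D'=\forall(Y\le D_1').D_2'$. Take $R$ on $\tau$, $k:R\to\sem{A_1}$ and $F\le D_1'\tr d$, and put $R'=\sem{A_2}_{\eta[X\mapsto R]}$, which is a candidate by induction. We need $x\,\tau\,k\mathrel{R'}(c\,y\,F^\circ d:D_2'[F/Y])$.
\begin{itemize}
\item For \rn{All}, we have $D=\forall(Y\le D_1).D_2$, with $D_1'\le D_1\tr c_1$ and $Y\le D_1'\vdash D_2\le D_2'\tr c_2$. By \rn{Trans}, $F\le D_1\tr c_1\circ d$, so $x\,\tau\,k\mathrel{R'}(y\,F^\circ(c_1\circ d):D_2[F/Y])$. By substitution, $c_2[F^\circ/Y,d/k_Y]$ is a coercion for $D_2[F/Y]\le D_2'[F/Y]$. Applying it gives $c\,y\,F^\circ d$, so (C2) for $R'$ concludes.
\item \rn{Dist}$_\forall$ and \rn{Top}$_\forall$ follow from (C1) for $R'$, as for arrows.\qedhere
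\end{itemize}
\end{proof}

\begin{lemma}\label{lem:subst}
$\sem B_\eta$ depends only on the values of $\eta$ at the free variables of $B$, and $\sem{B[C/X]}_\eta=\sem B_{\eta[X\mapsto\sem C_\eta]}$.
\end{lemma}
\begin{proof}
By induction on $B$.
\end{proof}

\subsection{Relating Two Derivations}

A \emph{left instance} $\gamma$ of $\Theta$ consists of an environment $\eta$ for its type variables, an element $\gamma(k_X):\sem X_\eta\to\sem A_\eta$ for each $X\le A$ in $\Theta$, and an element $\gamma(x)\in|A^\circ\eta|$ for each $x:A$ in $\Theta$.

A \emph{right instance} $\delta$ of $\Theta'$ consists of a code $\delta(X)$ with a coercion $\delta(X)\le A\delta\tr\delta(k_X)$ for each $X\le A$ in $\Theta'$, and an element $\delta(x)\in|(A\delta)^\circ|$ for each $x:A$ in $\Theta'$.

We write $t\gamma$ and $t\delta$ for the resulting instances of a target term. The instances $\gamma$ and $\delta$ are \emph{related} if $\gamma(x)\mathrel{\sem A_\eta}(\delta(x):A'\delta)$ whenever $x:A$ is in $\Theta$ and $x:A'$ is in $\Theta'$. No connection between their type variables is required.

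\begin{lemma}\label{lem:left}
If $\Theta\vdash A\le B\tr c$ and $\gamma$ is a left instance of $\Theta$, then $c\gamma:\sem A_\eta\to\sem B_\eta$.
\end{lemma}
\begin{proof}
By induction on the derivation. We suppress $\gamma$. The rules \rn{Refl}, \rn{Trans}, \rn{Top}, \rn{Proj}, \rn{Pair} and \rn{Bound} are immediate from the definitions.

For \rn{Arr}, let $x\rel{A\to B}r$, $r\cmp(y:D\to E)$ and $u\rel{A'}(v:D)$. Then $c_1u\rel A(v:D)$, so $x(c_1u)\rel B(y\,v:E)$, so $c_2(x(c_1u))\rel{B'}(y\,v:E)$.

For \rn{All}, let $x\rel{\forall(X\le A).B}r$. Take $y,R,k,F,d$ as in Definition~\ref{def:rel}, with $k:R\to\sem{A'}$, and put $s=(y\,F^\circ d:E[F/Y])$. Then $c_1\circ k:R\to\sem A$, so $x\,\tau\,(c_1\circ k)\mathrel{\sem B_{\eta[X\mapsto R]}}s$. Now apply the induction hypothesis for $c_2$ to the left instance extended with $R$ and $k$.

For the two \rn{Dist} rules, the clauses satisfied by $\pi_1x$ and $\pi_2x$ have the same hypotheses as the clause required of $c\,x$, and their conclusions are the two halves of its conclusion. For \rn{Top}$_\to$ and \rn{Top}$_\forall$, the required conclusion is an instance of the total relation $\sem\top$.
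\end{proof}

Because of \rn{For}, two derivations for one term may contain subderivations for different terms. Define the \emph{skeleton} of a term by deleting every $\mathsf{for}$ prefix and every type, keeping only the positions of type abstractions and applications. Substituting types does not change the skeleton.

\begin{proposition}\label{prop:fund}
Let $\Theta\vdash e:A\tr t$ and $\Theta'\vdash e':A'\tr t'$, where $e$ and $e'$ have the same skeleton. If $\gamma$ and $\delta$ are related instances of $\Theta$ and $\Theta'$, then $t\gamma\mathrel{\sem A_\eta}(t'\delta:A'\delta)$.
\end{proposition}
\begin{proof}
By induction on the sum of the sizes of the two derivations.

If either ends in \rn{For}, apply the induction hypothesis to its premise. If the left one ends in \rn{Sub}, use the induction hypothesis and Lemma~\ref{lem:left}. If it ends in $\wedge$\rn{I} or $\top$\rn{I}, use the corresponding clause of Definition~\ref{def:rel}. If the right one ends in \rn{Sub}, use (C2) and stability of subtyping under substitution. If it ends in $\wedge$\rn{I} or $\top$\rn{I}, use (C1). Both properties hold of $\sem A_\eta$ by Lemma~\ref{lem:cand}.

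Otherwise both derivations end in the rule determined by the common skeleton.
\begin{itemize}
\item \rn{Lit} is immediate, and \rn{Var} holds because the instances are related.
\item \rn{Abs}. Let $A=A_1\to A_2$ and $A'=A_1'\to A_2'$. The only component of $(t'\delta:A'\delta)$ is itself. If $u\rel{A_1}(v:A_1'\delta)$, then $\gamma[x\mapsto u]$ and $\delta[x\mapsto v]$ are related. The induction hypothesis and $\beta$ give $t\gamma\,u\rel{A_2}(t'\delta\,v:A_2'\delta)$.
\item \rn{App}. The two functions are related by induction, as are the two arguments. Apply the clause for arrows.
\item \rn{TAbs}. Given $R,k,F,d$ as in the clause for quantifiers, extend $\gamma$ with $R$ and $k$, and $\delta$ with $F$ and $d$. The extended instances are related, by Lemma~\ref{lem:subst}. Apply the induction hypothesis and $\beta$.
\item \rn{TApp}. Let the type arguments be $C$ and $C'$, with coercions $c$ and $c'$ to the respective bounds. The two polymorphic terms are related by induction. Apply the clause for quantifiers with $R=\sem C_\eta$, $k=c\gamma$, $F=C'\delta$ and $d=c'\delta$. These are permitted by Lemmas~\ref{lem:cand} and~\ref{lem:left} and by substitution. Lemma~\ref{lem:subst} identifies the resulting relation with $\sem A_\eta$.\qedhere
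\end{itemize}
\end{proof}

\section{Coherence of System \Fm}

A \emph{program} is a closed term of type $\Int$.

\begin{theorem}\label{thm:prog}
All translations of a program of System \Fm\ reduce to the same literal.
\end{theorem}
\begin{proof}
If $t$ and $t'$ are translations of a program, then $t\rel\Int(t':\Int)$ in the initial model, by Proposition~\ref{prop:fund}. So $t=t'$.
\end{proof}

Putting two derivations of any judgment into the same derivation of a program context gives two derivations of one program. So at every type, translations cannot be distinguished by source contexts.

\subsection{Equality in Parametric Models}

To obtain equations, we compare our relation with Reynolds' in an arbitrary model. Given an environment $\eta$ and an assignment $\theta$ of codes to the same variables, put
\[ A\pr{\eta,\theta}=\{(x,y)\mid x\mathrel{\sem A_\eta}(y:A\theta)\},\qquad Q_X=X\pr{\eta,\theta}. \]
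The main step is to turn an arbitrary relation into a candidate which satisfies a given bound. We do so by taking its meet with the bound, as in the representation of a variable $X\le A$ by $X\wedge A$ proposed by Pierce \cite{Pierce} and developed by Laird \cite{Laird}.

\begin{lemma}\label{lem:meet}
Let $R_0$ be a candidate on $\tau_0$, let $S$ be a code, and let $P\subseteq|\tau|\times|\tau'|$. Suppose $k\in|\tau\to\tau_0|$ and $d:\tau'\to S^\circ$ satisfy $k\,u\mathrel{R_0}(d\,v:S)$ for all $(u,v)\in P$. Then there are an atom $a=(n,\tau',S,d)$ and a candidate $R$ on $\tau$ such that $k:R\to R_0$ and $P=\{(u,v)\mid u\R(v:a)\}$.
\end{lemma}
\begin{proof}
Choose a name $n$ at which $R_0$ satisfies (C3). Let $u\mathrel Nr$ mean that $(u,v)\in P$ whenever $r\cmp(v:a)$. This relation is local. The six rules of Lemma~\ref{lem:local} produce values with no component of code $a$, so $N$ satisfies (C1) and (C2). It satisfies (C3) at every name other than $n$. Hence
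\[ u\R r\iff u\mathrel Nr\ \text{ and }\ k\,u\mathrel{R_0}r \]
defines a candidate, with $k:R\to R_0$.

The atom $a$ is constructed after $S$, so the only component of $(v:a)$ with code $a$ is itself. Thus $u\mathrel N(v:a)$ if and only if $(u,v)\in P$. In that case $k\,u\mathrel{R_0}(d\,v:S)$, and so $k\,u\mathrel{R_0}(v:a)$ by the choice of $n$.
\end{proof}

\begin{lemma}\label{lem:compare}
\begin{enumerate}
\item If $A$ has no negative $\wedge$, then $A\pr{\eta,\theta}\subseteq A^\circ[Q]$.
\item If $A$ has no positive $\wedge$, then $A^\circ[Q]\subseteq A\pr{\eta,\theta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By simultaneous induction on $A$, for all $\eta$ and $\theta$. For variables, $\Int$ and $\top$, the two relations coincide. An intersection $A_1\wedge A_2$ arises only in (1). If $x\rel{A_1\wedge A_2}(y:A_1\theta\wedge A_2\theta)$, then $\pi_ix\rel{A_i}(\pi_iy:A_i\theta)$ by (C1), and the induction hypothesis applies. For $A_1\to A_2$, each relation says that related arguments give related results. So each inclusion follows from the same inclusion for $A_2$ and the opposite one for $A_1$.

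Now let $A=\forall(X\le A_1).A_2$. Then $(x,y)\in A^\circ[Q]$ says that
\[ (x\,\tau\,k,\ y\,\tau'\,d)\in A_2^\circ[Q,X\mapsto P] \]
for all $P\subseteq|\tau|\times|\tau'|$ and all $k,d$ such that $(k\,u,d\,v)\in A_1^\circ[Q]$ whenever $(u,v)\in P$.

For (1), let $(x,y)\in A\pr{\eta,\theta}$, and take such $P$, $k$ and $d$. By (2) for $A_1$, Lemma~\ref{lem:meet} applies with $R_0=\sem{A_1}_\eta$ and $S=A_1\theta$. It yields a candidate $R$ with $k:R\to\sem{A_1}_\eta$, and an atom $a$ with $a\le A_1\theta\tr d$. By Definition~\ref{def:rel},
\[ (x\,\tau\,k,\ y\,\tau'\,d)\in A_2\pr{\eta[X\mapsto R],\ \theta[X\mapsto a]}. \]
The relation which these assignments give to $X$ is $P$, so (1) for $A_2$ concludes.

For (2), let $(x,y)\in A^\circ[Q]$. Take a candidate $R$ on $\tau$, $k:R\to\sem{A_1}_\eta$ and $F\le A_1\theta\tr d$, and put $P=\{(u,v)\mid u\R(v:F)\}$. If $(u,v)\in P$, then $u\R(d\,v:A_1\theta)$ by (C2). So $(k\,u,d\,v)\in A_1\pr{\eta,\theta}$, which is contained in $A_1^\circ[Q]$ by (1) for $A_1$. Therefore $(x\,\tau\,k,\ y\,F^\circ d)\in A_2^\circ[Q,X\mapsto P]$. Now (2) for $A_2$, with $\eta[X\mapsto R]$ and $\theta[X\mapsto F]$, concludes.
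\end{proof}

\begin{theorem}\label{thm:par}
Let $\vdash e:A\tr t$ and $\vdash e:A\tr t'$, where $A$ has no negative $\wedge$. Then $(t,t')\in A^\circ[\,]$ in every model. In particular, $t=t'$ in every parametric model, and $t$ and $t'$ are contextually equivalent in the target calculus.
\end{theorem}
\begin{proof}
The first claim follows from Proposition~\ref{prop:fund} and Lemma~\ref{lem:compare}(1), and gives the second by definition. For the third, let $K:A^\circ\to\Int$ be any closed target term. It is related to itself by the abstraction theorem, so $K\,t=K\,t'$ in the initial model.
\end{proof}

\subsection{Equality up to $\beta\eta$}

Consider the model with infinitely many type constants, infinitely many term constants of each closed type, and $\beta\eta$-equality. Since equality is decided by normal forms, a constant which does not occur in $f$ or $g$ behaves as a variable. Thus $f\,u=g\,u$ for one fresh term constant $u$ implies $f=g$, and likewise for a fresh type constant.

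\begin{lemma}\label{lem:be}
In this model, for closed $\sigma$:
\begin{enumerate}
\item If $\sigma$ has no negative $\forall$, then $\sigma[\,]$ is contained in equality.
\item If $\sigma$ has no positive $\forall$, then $\sigma[\,]$ contains equality.
\end{enumerate}
\end{lemma}
\begin{proof}
By simultaneous induction on the size of $\sigma$. The cases of $\Int$ and constants are immediate, and those of $1$ and products follow from the $\eta$-laws.

Let $\sigma=\sigma_1\to\sigma_2$. For (1), a fresh constant $u$ is related to itself, by (2) for $\sigma_1$. So related $f$ and $g$ satisfy $f\,u=g\,u$, by (1) for $\sigma_2$. For (2), related arguments are equal, by (1) for $\sigma_1$. So their images under any $f$ are related, by (2) for $\sigma_2$.

The case $\sigma=\forall X.\sigma_1$ arises only in (1). Instantiate related $f$ and $g$ at a fresh constant $\kappa$, with the identity relation. Then $(f\,\kappa,g\,\kappa)\in(\sigma_1[\kappa/X])[\,]$, so $f\,\kappa=g\,\kappa$ by induction.
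\end{proof}

\begin{theorem}\label{thm:be}
Let $\vdash e:A\tr t$ and $\vdash e:A\tr t'$, where $A$ has no negative $\wedge$ and no negative $\forall$. Then $t$ and $t'$ are $\beta\eta$-equal.
\end{theorem}
\begin{proof}
The translation of types preserves the polarity of quantifiers. Apply Theorem~\ref{thm:par} and Lemma~\ref{lem:be}(1).
\end{proof}

By Proposition~\ref{prop:neg}, a single negative intersection can defeat Theorem~\ref{thm:par}, and a single negative quantifier can defeat Theorem~\ref{thm:be}.

\section{Coherence of Disjoint Polymorphism}

System \Fi\ \cite{BXOS} can \emph{merge} two different terms into an inhabitant of an intersection, provided that their types are disjoint. Its quantifiers carry a disjointness constraint in place of a bound:
\[ A,B::=\Int\mid\top\mid\bot\mid X\mid A\to B\mid A\wedge B\mid\{l:A\}\mid\forall(X*A).B \]
The new types are translated by $\bot^\circ=\forall X.X$, $\{l:A\}^\circ=A^\circ$ and $(\forall(X*A).B)^\circ=\forall X.B^\circ$. Contexts contain assumptions $x:A$ and $X*A$. The subtyping and typing rules are those in the upper parts of Tables~\ref{tab:sub} and~\ref{tab:typ}, together with those of Table~\ref{tab:fi}. There is also a constant $\mathsf{top}$, typed by $\top$\rn{I}. The type argument in \rn{TApp}$_*$ is arbitrary.

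\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
 & Premises & Conclusion & Coercion or translation\\\hline
\rn{Bot} & & $\bot\le A$ & $\lambda z.z\,A^\circ$\\
\rn{Rcd} & $A\le B\tr c$ & $\{l:A\}\le\{l:B\}$ & $c$\\
\rn{Dist}$_l$ & & $\{l:A\}\wedge\{l:B\}\le\{l:A\wedge B\}$ & $\lambda z.z$\\
\rn{Top}$_l$ & & $\top\le\{l:\top\}$ & $\lambda z.z$\\
\rn{All}$_*$ & $A'\le A,\ \ B\le B'\tr c$ & $\forall(X*A).B\le\forall(X*A').B'$ & $\lambda f.\Lambda X.c(f\,X)$\\
\rn{Dist}$_*$ & & $(\forall(X*A).B_1)\wedge(\forall(X*A).B_2)$ & $\lambda p.\Lambda X.\pr{\pi_1p\,X,\pi_2p\,X}$\\
 & & $\quad\le\forall(X*A).(B_1\wedge B_2)$ & \\
\rn{Top}$_*$ & & $\top\le\forall(X*A).\top$ & $\lambda p.\Lambda X.\pr{}$\\\hline
\rn{Merge} & $e_1:A\tr t_1,\ \ e_2:B\tr t_2,\ \ A*B$ & $(e_1{:}A)\mrg(e_2{:}B):A\wedge B$ & $\pr{t_1,t_2}$\\
\rn{Lab} & $e:A\tr t$ & $\{l=e\}:\{l:A\}$ & $t$\\
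\rn{Sel} & $e:\{l:A\}\tr t$ & $e.l:A$ & $t$\\
\rn{TAbs}$_*$ & $X*A\vdash e:B\tr t$ & $\Lambda(X*A).e:\forall(X*A).B$ & $\Lambda X.t$\\
\rn{TApp}$_*$ & $e:\forall(X*A).B\tr t,\ \ C*A$ & $e[C]:B[C/X]$ & $t\,C^\circ$
\end{tabular}
\caption{Additional Rules for System \Fi}\label{tab:fi}
\end{table}

\emph{Disjointness} $\Theta\vdash A*B$ is the least symmetric relation such that:
\begin{enumerate}
\item[(D1)] $\top*A$; and $X*A$ if this assumption is in $\Theta$.
\item[(D2)] If $A*B$ and $B\le B'$, then $A*B'$.
\item[(D3)] If $A*B_1$ and $A*B_2$, then $A*(B_1\wedge B_2)$.
\item[(D4)] If $B*B'$, then $(A\to B)*(A'\to B')$ and $\{l:B\}*\{l:B'\}$.
\item[(D5)] If $\Theta,X*(A\wedge A')\vdash B*B'$, then $\Theta\vdash(\forall(X*A).B)*(\forall(X*A').B')$.
\item[(D6)] $A*B$ if $A$ and $B$ have different outermost constructors among $\Int$, $\to$, $\forall$ and the record constructors, of which there is one for each label.
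\end{enumerate}
By induction on derivations, subtyping is stable under all substitutions. Disjointness is stable under those which satisfy the constraints in $\Theta$.

This presentation includes the calculus of \cite{BXOS}, with its restriction on type arguments removed. Their disjointness rules are derivable from ours: each of their ``top-like'' types is a supertype of $\top$, and their rule for variables is (D1) followed by (D2). Their typing rules are bidirectional, and inferred types are unique. So each of their typing judgments determines the annotations on abstractions and merges, independently of its derivation. After inserting these annotations and deleting type ascriptions, each of their derivations is one of ours. Their coercions are primitive, and the evaluation rules for them become $\beta$-reductions of the terms in our tables.

\subsection{Supports}

In this section a \emph{code} is a closed type of System \Fi; there are no atoms. We first describe the ways in which a value can be used to obtain an integer.

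\begin{definition}
\emph{Paths} are given by $p::=\Int\mid{\to}\cdot p\mid l\cdot p\mid F\cdot p$, where $l$ is a label and $F$ is a code. Membership in the \emph{support} of a code is defined by induction on the length of the path, and then on the code:
\begin{gather*}
\supp(\Int)=\{\Int\},\qquad\supp(\top)=\emptyset,\qquad\supp(\bot)=\text{all paths},\\
\supp(D\wedge E)=\supp(D)\cup\supp(E),\\
\supp(D\to E)=\{{\to}\cdot p\mid p\in\supp(E)\},\qquad\supp(\{l:E\})=\{l\cdot p\mid p\in\supp(E)\},\\
\supp(\forall(X*D).E)=\{F\cdot p\mid{}\vdash F*D\text{ and }p\in\supp(E[F/X])\}.
\end{gather*}
\end{definition}

\begin{lemma}\label{lem:supp}
For codes $D$ and $E$:
\begin{enumerate}
\item If $D\le E$, then $\supp(E)\subseteq\supp(D)$.
\item If $\vdash D*E$, then $\supp(D)\cap\supp(E)=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We show by induction on a derivation of $A\le B$ that $\supp(B\theta)\subseteq\supp(A\theta)$ for every substitution $\theta$ of codes. In each \rn{Dist} rule the two supports are equal, and in each \rn{Top} rule the right one is empty. For \rn{All}$_*$, let $F*A'\theta$ and $p\in\supp(B'\theta[F/X])$. Then $F*A\theta$ by (D2), and $p\in\supp(B\theta[F/X])$ by the induction hypothesis for $\theta[X\mapsto F]$. The other rules are immediate.

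(2) We show that no path $p$ lies in both supports, by induction on the length of $p$, and then on the derivation. The case of $\top$ and rule (D6) are immediate, and the rule for variables cannot occur in the empty context. Symmetry and (D3) follow from the inner induction, as does (D2) using (1). For (D4), a common path would give a shorter common path for the premise.

For (D5), a common path has the form $F\cdot q$, where $F*A$ and $F*A'$, and $q$ lies in the supports of $B[F/X]$ and $B'[F/X]$. By (D3), $F*(A\wedge A')$. Substituting $F$ in the premise gives $\vdash B[F/X]*B'[F/X]$, which contradicts the induction hypothesis for $q$.
\end{proof}

\subsection{Interpretation of Types}

We modify the definitions of Section~\ref{sec:rel} as follows. Components are generated by the rule for intersections together with
\[ (y:\bot)\rhd(y\,D^\circ:D)\quad\text{for every code }D, \]
and values of code $\bot$ are not prime. Passing to a component never enlarges the support of the code.

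A \emph{candidate} is a relation satisfying (C1), (C2) and
\begin{enumerate}
\item[(C0)] $x\R(y:D)$ whenever $\supp(D)=\emptyset$.
\end{enumerate}
Arbitrary intersections of candidates on a type are now candidates. A relation $R$ \emph{respects} a code $F$ if $x\R(y:D)$ whenever $\supp(F)\cap\supp(D)=\emptyset$. An \emph{environment} assigns to each variable a code $F$ and a candidate on $F^\circ$ which respects $F$. We write $A\eta$ for the result of substituting these codes in $A$.

The clauses for variables, $\top$, $\wedge$, $\Int$ and $\to$ are unchanged, and we add three:
\begin{itemize}
\item $x\rel\bot r$ if $x\,\tau\R r$ for every closed $\tau$ and every candidate $R$ on $\tau$.
\item $x\rel{\{l:A\}}r$ if $x\rel A(y:D)$ whenever $r\cmp(y:\{l:D\})$.
\item $x\mathrel{\sem{\forall(X*A).B}_\eta}r$ if
\[ x\,F^\circ\mathrel{\sem B_{\eta[X\mapsto(F,R)]}}(y\,F^\circ:E[F/Y]) \]
whenever $r\cmp(y:\forall(Y*D).E)$, $F$ is a code with $F*A\eta$ and $F*D$, and $R$ is a candidate on $F^\circ$ which respects $F$.
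\end{itemize}

\begin{lemma}\label{lem:resp}
$\sem A_\eta$ respects $A\eta$.
\end{lemma}
\begin{proof}
By induction on $A$, for all $\eta$. Let $r$ be a value whose code has support disjoint from $\supp(A\eta)$. The same is then true of each component of $r$. We show that every $x$ is related to $r$.

For a variable this holds by assumption. For $\top$ it is trivial, and for an intersection it follows by induction. If $A=\bot$, then the code of $r$ has empty support, and (C0) applies to every candidate in the clause. If $A=\Int$, then $r$ has no component of code $\Int$.

If $A=A_1\to A_2$ and $r\cmp(y:D\to E)$, then $A_2\eta$ and $E$ have disjoint supports, so the conclusion of the clause holds by induction. Records are treated in the same way.

Finally, let $A=\forall(X*A_1).A_2$, and take $y,D,E,F,R$ as in its clause. Suppose $p$ lay in the supports of both $A_2\eta[F/X]$ and $E[F/Y]$. Then $F\cdot p$ would lie in those of both $A\eta$ and $\forall(Y*D).E$, which is impossible. So the induction hypothesis for $A_2$ applies.
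\end{proof}

\begin{lemma}\label{lem:fi}
\begin{enumerate}
\item $\sem A_\eta$ is a candidate.
\item $\sem{B[C/X]}_\eta=\sem B_{\eta[X\mapsto(C\eta,\sem C_\eta)]}$.
\item If $A\le B\tr c$, then $c\eta:\sem A_\eta\to\sem B_\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Condition (C0) follows from Lemma~\ref{lem:resp}. For (C1) and (C2) we extend the proof of Lemma~\ref{lem:cand}. The relation $\sem\bot$ is an intersection of preimages of candidates, and the other two new relations are local. In the proof of Lemma~\ref{lem:local}, \rn{Bot} is treated like \rn{Proj}, since it produces a component. The remaining cases are as follows.
\begin{itemize}
\item For $A=\{l:A_1\}$, the rule \rn{Rcd} follows from (C2) for $A_1$. The rules \rn{Dist}$_l$ and \rn{Top}$_l$ follow from (C1) for $A_1$.
\item For $A=\forall(X*A_1).A_2$, consider \rn{All}$_*$ with premises $D'\le D$ and $E\le E'\tr c$. If $F*D'$, then $F*D$ by (D2). So for each permitted $F$ and $R$, the element $x\,F^\circ$ is related to $(y\,F^\circ:E[F/Y])$. Now apply (C2) for $A_2$ to the coercion $c[F^\circ/Y]$. The rules \rn{Dist}$_*$ and \rn{Top}$_*$ follow from (C1) for $A_2$.
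\end{itemize}

(2) The extended environment is legitimate by (1) and Lemma~\ref{lem:resp}. The equation follows by induction on $B$.

(3) We extend the proof of Lemma~\ref{lem:left}. For \rn{Bot}, apply the clause for $\bot$ to the candidate $\sem A_\eta$. For \rn{Rcd}, use the induction hypothesis. For \rn{All}$_*$, note that $F*A'\eta$ implies $F*A\eta$ by (D2), and use the induction hypothesis for $c$ in $\eta[X\mapsto(F,R)]$. The new \rn{Dist} and \rn{Top} rules are treated like the old ones.
\end{proof}

\subsection{Relating Two Derivations}

There is no \rn{For} rule, so it suffices to compare derivations for the same term in the same context. Say that $(\eta,\gamma,\delta)$ \emph{satisfies} $\Theta$ if $\vdash X\eta*A\eta$ for each $X*A$ in $\Theta$, and $\gamma(x)\mathrel{\sem A_\eta}(\delta(x):A\eta)$ for each $x:A$ in $\Theta$. In $t\gamma$ and $t\delta$, each type variable $X$ is replaced by $(X\eta)^\circ$.

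\begin{proposition}\label{prop:fundfi}
If $\Theta\vdash e:A\tr t$ and $\Theta\vdash e:A'\tr t'$, and $(\eta,\gamma,\delta)$ satisfies $\Theta$, then $t\gamma\mathrel{\sem A_\eta}(t'\delta:A'\eta)$.
\end{proposition}
\begin{proof}
By induction on the sum of the sizes of the derivations. The shared rules are treated as in Proposition~\ref{prop:fund}, using Lemma~\ref{lem:fi}. The rules \rn{Lab} and \rn{Sel} follow directly from the clause for records.

For \rn{TAbs}$_*$, both derivations have the same constraint. Any $F$ and $R$ permitted by the clause for quantifiers therefore extend $\eta$ so as to satisfy the extended context, and the induction hypothesis applies.

For \rn{TApp}$_*$, both derivations have the same type argument $C$. By substitution, $F=C\eta$ is disjoint from the instances of both constraints. By Lemmas~\ref{lem:resp} and~\ref{lem:fi}(1), $R=\sem C_\eta$ is a candidate which respects $F$. Apply the clause for quantifiers and Lemma~\ref{lem:fi}(2).

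For \rn{Merge}, we have $A=A'=A_1\wedge A_2$ with $\Theta\vdash A_1*A_2$, and $t=\pr{t_1,t_2}$ and $t'=\pr{t_1',t_2'}$. By the clause for $\wedge$ and (C1), it suffices to show that
\[ t_i\gamma\mathrel{\sem{A_i}_\eta}(t_j'\delta:A_j\eta)\qquad\text{for all }i,j\in\{1,2\}. \]
For $i=j$ this is the induction hypothesis. For $i\neq j$, we have $\vdash A_i\eta*A_j\eta$ by substitution. The two supports are disjoint by Lemma~\ref{lem:supp}, and Lemma~\ref{lem:resp} concludes.
\end{proof}

\begin{theorem}\label{thm:fi}
All translations of a program of System \Fi, with impredicative instantiation, reduce to the same literal. Hence no program context distinguishes two translations of the same judgment.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:fundfi} in the initial model, as for Theorem~\ref{thm:prog}.
\end{proof}

The second statement is the notion of coherence established for the predicative calculus in \cite{BXOS}.

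\section{Coherence with Recursion}

Extend either source calculus, and the target, with fixed points:
\[ \frac{\Theta,x:A\vdash e:A\tr t}{\Theta\vdash\fix(x{:}A).e:A\tr\fix x.t} \]
The order of evaluation now matters.

\begin{proposition}
System \Fi\ with recursion is not coherent if the target is evaluated by value.
\end{proposition}
\begin{proof}
The types $\Int\to\Int$ and $\Int\to\{l:\Int\}$ are disjoint. Let $m$ be the merge, at these types, of $\lambda(x{:}\Int).0$ and $\lambda(x{:}\Int).\fix(y{:}\{l:\Int\}).y$. To type the program $m\,0$, we may coerce $m$ to $\Int\to\Int$ by \rn{Proj}, and the result is $0$. We may instead use \rn{Dist}$_\to$, followed by \rn{Arr} with \rn{Proj} in the codomain. This evaluates both functions at $0$, and diverges.
\end{proof}

For call-by-name evaluation with lazy pairs, we use the usual domain $U\cong(\mathbb Z+(U\times U)+[U\to U])_\bot$, and write $\Omega$ for its least element. Target terms denote elements of $U$, with type abstractions and applications ignored, $\pr{}$ read as $0$, and $\mathsf{fix}$ read as the least fixed point. Applying an element which is not a function, or projecting one which is not a pair, gives $\Omega$. We use the standard computational adequacy property of this semantics (see \cite{Plotkin,Pitts} for the method): a closed term of type $\Int$ evaluates by name to $n$ if and only if it denotes $n$.

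\begin{theorem}\label{thm:rec}
In either System \Fm\ or System \Fi\ with recursion, evaluated by name, all translations of a program diverge or all return the same literal.
\end{theorem}
\begin{proof}
Take the model with a constant for each element of $U$ at each closed type, in which terms are equal if they have the same denotation. Each $|\tau|$ is then a copy of $U$. For System \Fm, omit atoms and (C3), which were needed only for Lemma~\ref{lem:meet}.

Call a relation on $U$ \emph{admissible} if it contains $(\Omega,\Omega)$ and is closed under suprema of $\omega$-chains. We add to the definition of a candidate that $\{(x,y)\mid x\R(y:D)\}$ is admissible for every code $D$.

We claim that $\sem A_\eta$ has this property, by induction on $A$. Fix $D$. The components of $(y:D)$ are the values $(h(y):D')$, where $(h,D')$ ranges over a set depending only on $D$. Each $h$ is a composite of projections and type applications, and so is strict and continuous. Application to a fixed argument is also strict and continuous. Each clause therefore defines an intersection of preimages of admissible relations under pairs of strict continuous maps, and such a relation is admissible. This proves the claim.

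The proofs of Propositions~\ref{prop:fund} and~\ref{prop:fundfi} and their lemmas only use candidates which are given or have the form $\sem C_\eta$, so they remain valid. There is one new case, in which both derivations end in the rule for $\mathsf{fix}$. Let $f,g:U\to U$ be the continuous functions denoted by the two bodies. By the induction hypothesis, $(f,g)$ preserves the admissible relation between the two types. This relation contains $(f^n(\Omega),g^n(\Omega))$ for every $n$, and hence the pair of least fixed points.

So any two translations of a program denote the same element of $U$, and adequacy concludes.
\end{proof}

\section{Conclusions and Further Directions}

We have proved coherence for two impredicative calculi with intersection types, using one construction. Its induction is on the types of a single derivation. It needs neither least upper bounds, nor minimal types, nor normal forms for subtyping derivations, and so it is unaffected by the choice of the full rule for subtyping bounded quantifiers.

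Theorem~\ref{thm:par} gives equality in parametric models, but not a derivation of that equality in a formal system. Candidates are families indexed by all codes, and we do not know how to express them in the second-order logic of Plotkin and Abadi \cite{PA}. Since \rn{For} lets two derivations instantiate a quantifier at unrelated types, this question is close to the conjecture of Abadi, Cardelli and Curien \cite{ACC} that terms of System F with the same type and erasure are provably equal in their System R. We have not settled that conjecture.

Recursive source types are a further problem, as they would defeat our induction on the left-hand type. It may be possible to accommodate them by combining candidates with the step-indexed relations of \cite{BP}.

\begin{thebibliography}{99}
\small

\bibitem{ACC} Abadi, M., L. Cardelli and P.-L. Curien, \emph{Formal parametric polymorphism}, Theoretical Computer Science \textbf{121}, pages 9--58 (1993).

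\bibitem{BFSS} Bainbridge, E. S., P. J. Freyd, A. Scedrov and P. J. Scott, \emph{Functorial polymorphism}, Theoretical Computer Science \textbf{70}, pages 35--64 (1990).

\bibitem{BOS} Bi, X., B. C. d. S. Oliveira and T. Schrijvers, \emph{The essence of nested composition}, in: Proceedings of ECOOP (2018).

\bibitem{BXOS} Bi, X., N. Xie, B. C. d. S. Oliveira and T. Schrijvers, \emph{Distributive disjoint polymorphism for compositional programming}, in: Proceedings of ESOP (2019).

\bibitem{BP} Biernacki, D. and P. Polesiuk, \emph{Logical relations for coherence of effect subtyping}, Logical Methods in Computer Science \textbf{14} (2018). arXiv:1710.09469.

\bibitem{BCGS} Breazu-Tannen, V., T. Coquand, C. A. Gunter and A. Scedrov, \emph{Inheritance as implicit coercion}, Information and Computation \textbf{93}, pages 172--221 (1991).

\bibitem{CG} Curien, P.-L. and G. Ghelli, \emph{Coherence of subsumption, minimum typing and type-checking in $F_\le$}, Mathematical Structures in Computer Science \textbf{2}, pages 55--91 (1992).

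\bibitem{DK} Di Cosmo, R. and D. Kesner, \emph{Rewriting with extensional polymorphic $\lambda$-calculus}, in: Proceedings of CSL '95, LNCS 1092 (1996).

\bibitem{Dunfield} Dunfield, J., \emph{Elaborating intersection and union types}, Journal of Functional Programming \textbf{24}, pages 133--165 (2014).

\bibitem{Fan} Fan, A., X. Huang, H. Xu, Y. Sun and B. C. d. S. Oliveira, \emph{Direct foundations for compositional programming}, in: Proceedings of ECOOP (2022). arXiv:2205.06150.

\bibitem{GLT} Girard, J.-Y., Y. Lafont and P. Taylor, \emph{Proofs and Types}, Cambridge University Press (1989).

\bibitem{Laird} Laird, J., \emph{Revisiting decidable bounded quantification, via dinaturality}, in: Proceedings of MFPS 2022, ENTICS \textbf{1}. arXiv:2212.04882.

\bibitem{Pierce} Pierce, B. C., \emph{Programming with Intersection Types and Bounded Polymorphism}, Ph.D. thesis, Carnegie Mellon University, CMU-CS-91-205 (1991).

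\bibitem{Pitts} Pitts, A. M., \emph{Relational properties of domains}, Information and Computation \textbf{127}, pages 66--90 (1996).

\bibitem{Plotkin} Plotkin, G. D., \emph{LCF considered as a programming language}, Theoretical Computer Science \textbf{5}, pages 223--255 (1977).

\bibitem{PA} Plotkin, G. D. and M. Abadi, \emph{A logic for parametric polymorphism}, in: Proceedings of TLCA, LNCS 664 (1993).

\bibitem{Rey83} Reynolds, J. C., \emph{Types, abstraction and parametric polymorphism}, in: Information Processing 83, pages 513--523 (1983).

\bibitem{Rey91} Reynolds, J. C., \emph{The coherence of languages with intersection types}, in: Proceedings of TACS, LNCS 526 (1991).

\bibitem{Rey00} Reynolds, J. C., \emph{The meaning of types: from intrinsic to extrinsic semantics}, BRICS Report RS-00-32 (2000).

\end{thebibliography}

\end{document}
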